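\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Onset of Oscillation in Supersonic Rubber Fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve exactly the linear stability problem for the path of a supersonic
crack, steered by local symmetry, in a biaxially stretched neo-Hookean sheet
with Kelvin dissipation. For crack speeds between $1.09$ and $\sqrt7/2$ times
the wave speed, a range containing the speeds measured in latex, the straight
path loses stability at a single critical ratio of the two stretches. There a
simple pair of eigenvalues crosses the imaginary axis transversally, as a Hopf
bifurcation requires. Faster cracks are stable at every ratio below one.
\end{abstract}
\maketitle

The edges of a burst balloon are often rippled~\cite{Stevenson}. Deegan,
Petersan, Marder, and Swinney reproduced the ripples in flat latex sheets and
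found that they appear when the stretch along the crack exceeds a
threshold~\cite{Deegan}. From the amplitude and wavelength near threshold they
inferred a Hopf bifurcation. They eliminated three possible causes but did not
identify the true one. We have derived such an instability from a continuum
model of the sheet.

These cracks lie outside the usual theory of path selection, since they run
10--20\% faster than shear waves~\cite{Petersan}. Tensile cracks that outrun
shear waves are now also known in gels~\cite{WSF}, so the question of what
keeps such a crack straight extends beyond rubber.

Oscillating cracks have since been produced in several simulations: subsonic
ones in a phase field model under biaxial load~\cite{Henry}, others in a
lattice model of rubber~\cite{WangChen}, and supershear ones in a stiffening
solid~\cite{Tian}. The subsonic oscillation of cracks in gels~\cite{Livne} is
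reproduced quantitatively by phase field computations~\cite{CBK} and has been
analyzed with postulated equations of motion for the tip, one of which builds
in a time delay~\cite{Bouchbinder}. Exact perturbation theories of the path
exist for static and subsonic cracks in linear solids~\cite{CR,WM}. For rubber,
Marder solved the steady supersonic crack with Kelvin dissipation, which Langer
had noted can permit such speeds~\cite{Langer}. He matched the measured
velocities and suggested the model as a starting point for studying the
oscillations~\cite{Marder}. To our knowledge, the path stability of a
supersonic tensile crack has not been determined analytically, in this model or
any other. Our purpose is to determine it.

In Marder's model the material point $(x,y)$ has position ${\bf u}=(u^x,u^y)$,
which obeys $\ddot{\bf u}=c^2\nabla^2({\bf u}+\beta\dot{\bf u})$. Far ahead of
the crack ${\bf u}=(\lambda_xx,\lambda_yy)$. The crack runs along $x$ through
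an unbounded sheet at speed $v>c$ in the material frame. We write
\begin{equation}
M=v/c,\qquad \delta=M^2-1,\qquad r=\lambda_x^2/\lambda_y^2\in[0,1),
\end{equation}
and measure time in units of $\beta$ and length in units of $\beta v$. Then
\begin{equation}
M^2\ddot{\bf u}=\nabla^2\boldsymbol\phi,\qquad
\boldsymbol\phi={\bf u}+\dot{\bf u},\qquad
\partial_n\boldsymbol\phi=0\ \text{ on the crack faces}.
\label{model}
\end{equation}
At a small distance $d$ ahead of the tip the traction is
$\partial_n\boldsymbol\phi\simeq{\bf K}/\sqrt{\pi d}$, and we admit no stronger
singularity. The gradient of ${\bf u}$ is a time integral of that of
$\boldsymbol\phi$ and is continuous at the tip. The deformed crack therefore
has a tangent ${\bf t}$ there, the derivative of ${\bf u}$ along the path. Our
one addition to the model is the principle of local symmetry~\cite{GS}: the
singular traction has no component along the deformed crack,
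\begin{equation}
{\bf K}\cdot{\bf t}=0 .
\label{pls}
\end{equation}
By reflection symmetry a small deflection does not change the speed at first
order. We may thus treat $M$ as a parameter, whatever law selects it.

Let $z(s)$ be the solution of
\begin{equation}
s=z-\frac{Mz}{\sqrt{1+z}},\qquad z(0)=\delta,
\label{zdef}
\end{equation}
and put $m=\sqrt{1+z}$, $A=m/\sqrt z$, and $B=1/\sqrt z$. We find that a path
perturbation proportional to $e^{sx}$, other than a rigid translation, solves
the linearized equations exactly when
\begin{gather}
D(s)\equiv T(s)-\ell B(s)=0,\qquad \ell=r\delta/M,
\label{disp}\\
T(s)=\frac2\pi\int_0^1k(\alpha s)\sqrt{\frac{\alpha}{1-\alpha}}\,d\alpha,
\qquad k(s)=\frac{d(sA)}{ds}-\frac BM .
\label{Tdef}
\end{gather}
Call the straight path stable if $D$ has no zero with ${\rm Re}\,s\ge0$. We
prove the following.
\begin{enumerate}
\item[(i)] If $1.09\le M<\sqrt7/2$, there is a single threshold $r_H$, and
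\begin{equation}
0<\cos\frac\pi8-\frac{M}{2\pi\delta}\le r_H<1 .
\label{bound}
\end{equation}
The path is stable for $r<r_H$. At $r=r_H$ the only zeros with
${\rm Re}\,s\ge0$ are a simple pair $\pm i\omega_H$, with $\omega_H>0$ and
${\rm Re}(ds/dr)>0$. For $r_H<r<1$ exactly two zeros have ${\rm Re}\,s>0$.
\item[(ii)] If $M\ge\sqrt7/2\approx1.323$, the path is stable for all $r<1$.
\item[(iii)] If $1<M<1.09$, either there is a single threshold $r_H\ge0$ of the
same kind, or there are two growing modes for every $r$. The latter holds when
$M$ is close enough to 1.
\item[(iv)] As $\Delta=7/4-M^2$ decreases to zero, $1-r_H\simeq0.234\,\Delta$,
and the wavelength at onset in the relaxed sheet is
$2\pi\beta v/\omega_H\simeq63\,\beta v/\sqrt\Delta$.
\end{enumerate}
We first derive Eq.~(\ref{disp}), then show that the jump of $D$ across its
branch cut changes sign only once, and finally use this fact to count zeros.

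Let $\xi=x-t$, let all perturbations vary as $e^{st}$ at fixed $\xi$, and
define $\hat f(p)=\int e^{-p\xi}f\,d\xi$. Solutions of Eq.~(\ref{model}) decay
as $e^{-q|y|}$, where
\begin{equation}
q^2=-\frac{P(\nu)}{1+\nu},\qquad P(\nu)=(\nu-s)^2(1+\nu)-M^2\nu^2,\qquad
\nu=s-p,
\end{equation}
and $\hat\phi=(1+\nu)\hat u$. For ${\rm Re}\,s>0$ and imaginary $p$, $q^2$ is
never zero or negative, because $\nu^2+a(1+\nu)$ has no root with
${\rm Re}\,\nu>0$ when $a\ge0$. The solution is therefore analytic in $s$, and
it suffices to find it for $s>0$. The roots of $P$ then lie in $(-1,0)$, in
$(0,s)$, and at $\nu=z$. The only branch point of $q$ in the left half of the
$p$ plane is $p=-\kappa$, with $\kappa=z-s$.

Consider a field that is odd in $y$, vanishes on $y=0$ for $\xi>0$, and has
$\phi_y=ae^{s\xi}$ on the faces. This Wiener--Hopf problem~\cite{Noble} has the
solution
\begin{equation}
\hat\phi_y(p,0)=-q\,\hat\phi(p,0^+)=-aB(s)\frac{\sqrt{p+\kappa}}{p-s}.
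\label{WH}
\end{equation}
Indeed $\hat\phi$ is analytic on the left, the only singularity of $\hat\phi_y$
on the right is the pole that supplies the data, and the tip condition with
Liouville's theorem gives uniqueness. Just ahead of the tip,
$\phi_y\simeq-aB/\sqrt{\pi\xi}$.

The limit $s\to0$ with $a=-\lambda_y$, added to the uniform stretch, is
Marder's straight crack: $u^x=\lambda_xx$, $u^y=U(\xi,y)$, $\phi^y=\Phi(\xi,y)$.
With $b=\lambda_y/\sqrt\delta$, the traction ahead of the tip and the values on
the upper face have transforms
\begin{equation}
\hat\Phi_y=\frac{b\sqrt{p+\delta}}{p},\qquad
\hat\Phi=\frac{b\sqrt{1-p}}{p^2},\qquad
\hat U=\frac{b}{p^2\sqrt{1-p}} .
\label{base}
\end{equation}
Since $U_y-U_{y\xi}=\Phi_y$, the stretch at the tip is
$\Lambda=\hat\Phi_y(1)=Mb$. The expansion of $\Phi_y(\xi,0)$ contains only
half-odd powers of $\xi$, so for $\xi>0$
\begin{equation}
U_y(\xi,0)=\Lambda-2b\sqrt{\xi/\pi}+\Lambda\xi+O(\xi^{3/2}).
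\label{Uy}
\end{equation}

Now let the path be $y=\eta(x)=\eta_0e^{sx}$. We denote first-order fields by a
subscript 1 and omit the factor $e^{st}$. The faces are free if
$\boldsymbol\phi_y=\eta'\boldsymbol\phi_x$ on $y=\eta$. For the $x$ component
this is the problem just solved, with $a=\lambda_xs\eta_0$. To leading order in
each component,
\begin{equation}
{\bf K}=\left(-\lambda_xs\eta_0B(s),\ b\right).
\label{K}
\end{equation}
The perturbation of the $y$ component is even in $y$. Its normal derivative on
$y=0^+$ vanishes for $\xi>0$, while for $\xi<0$
\begin{equation}
\partial_y\phi_1^y=\eta'\Phi_\xi-\eta\Phi_{yy}
=\partial_\xi(\eta\Phi_\xi)-M^2\eta U_{\xi\xi}.
\end{equation}
The derivative is meant in the sense of distributions. This yields the
singularity $-\eta\Phi_y$ of a displaced tip, whereas an added point force
would yield a forbidden logarithm. Using Eq.~(\ref{base}) and dividing by
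$-q(1+\nu)$, we obtain $\hat u_1^y(p,0)=-\eta_0bN/\sqrt{-P}$, where
$N=(\nu-s)/\nu-M^2/(1+\nu)$. For $\xi>0$ the inversion contour folds onto the
cut $p<-\kappa$:
\begin{equation}
u_1^y(\xi,0)=-\frac{\eta_0b}{\pi}\int_z^\infty
e^{-(\nu-s)\xi}\,\frac{N\,d\nu}{\sqrt P}
={\rm const}+\eta_0b\left(2\sqrt{\xi/\pi}+I\xi\right)+O(\xi^{3/2}).
\end{equation}
Here $\pi I$ is the finite part of $\int_z^\infty(\nu-s)N\,d\nu/\sqrt P$,
obtained by dropping the term that grows as the square root of the upper limit.
Along the path $u^y=u_1^y+\eta U_y$. The terms in $\sqrt\xi$ cancel by
Eq.~(\ref{Uy}), and
\begin{equation}
{\bf t}=\left(\lambda_x,\ \eta_0b\,[M(1+s)+I]\right).
\label{tangent}
\end{equation}

To evaluate $I$, set $\zeta=1-s/\nu$, $\chi=\sqrt{1-\zeta}$,
$S=\chi^2(M^2-\zeta^2)/\zeta^2$, and $X=\sqrt P/\nu=\zeta\sqrt{s-S}/\chi$. With
$d\mu=d\zeta/(\chi\sqrt{s-S})$, direct calculation gives
\begin{align}
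\frac{(\nu-s)N\,d\nu}{\sqrt P}
&=\left[\frac{s\zeta}{\chi^2}-\frac{M^2s}{s+\chi^2}\right]d\mu,\nonumber\\
2\,dX&=\left[\frac{s\zeta}{\chi^2}+\frac{2M^2\chi^2}{\zeta^2}+2(s-S)\right]d\mu,\\
2M(1+s)\,d\arctan\frac XM
&=M^2\left[\frac{s(2-\zeta)}{\zeta^2}+\frac{2\chi^2}{\zeta^2}
+\frac{s}{s+\chi^2}\right]d\mu .\nonumber
\end{align}
As $\nu$ runs from $z$ to $\infty$, $S$ falls monotonically from $s$ to 0 and
the arctangent rises from 0 to $\pi/2$. The finite part of $\int dX$ is zero,
since $X=\sqrt\nu+O(\nu^{-1/2})$. Comparison with Eq.~(\ref{zdef}) shows that
$\zeta=M/m(S)$, so that $\chi=\sqrt S\,B(S)$ and $M\chi/\zeta=\sqrt S\,A(S)$.
Hence
\begin{align}
M(1+s)+I&=\frac1\pi\int\left[\frac{M^2s(2-\zeta)}{\zeta^2}-2(s-S)\right]d\mu
\nonumber\\
&=\frac1\pi\int_0^s\left[\frac{2Ms\,(\sqrt SA)'}{\sqrt{s-S}}
-4\sqrt{s-S}\,(\sqrt SB)'\right]dS
=\frac{2M}\pi\int_0^s\frac{\sqrt S\,k(S)}{\sqrt{s-S}}\,dS .
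\end{align}
In the last step we wrote $s=S+(s-S)$ and integrated the terms in $\sqrt{s-S}$
by parts. The result equals $MsT(s)$, so $t^y=\Lambda s\eta_0T(s)$.
Equations~(\ref{pls}), (\ref{K}), and (\ref{tangent}) now give
Eq.~(\ref{disp}). As a check, $D(0)=(1-r)\sqrt\delta/M$ vanishes at $r=1$, as
it must, because under equal stretches a straight crack can run in any
direction.

We next continue $D$ to negative $s$. In terms of $m$, Eq.~(\ref{zdef}) reads
$s=(m^2-1)(m-M)/m$, so
${\rm Im}\,s=(2\,{\rm Re}\,m-M-M/n)\,{\rm Im}\,m$ with $n=|m|^2$. On the curve
$2\,{\rm Re}\,m=M(1+1/n)$ we have $s=-\tau$, where $\tau=(1+n)(1-M^2/n^2)$
increases with $n$. This curve crosses the real axis at a point between 1 and
$M$, where $\tau=\tau_b>0$. By the correspondence of boundaries, the region to
its right maps conformally onto the $s$ plane cut along $s\le-\tau_b$. In this
region $|m|>1$. We parametrize the cut by
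\begin{equation}
n=M\cosh\vartheta,\quad w=\tanh\vartheta,\quad g=Me^{-\vartheta}=n(1-w),\quad
\tau=(1+n)w^2,\quad h=(1+w)(1+w-g).
\end{equation}
The cut begins at $h=0$, and beyond that point $0<g<1+w$.

Each of the functions $f=A,B,k,T,D$ has a limit at infinity and at worst an
inverse square root singularity at $-\tau_b$. Cauchy's formula gives
\begin{equation}
f(s)=f(\infty)+\int_{\tau_b}^\infty\frac{\rho_f(\tau)\,d\tau}{s+\tau},\qquad
\rho_f=-\frac1\pi{\rm Im}\,f(-\tau+i0),
\label{cauchy}
\end{equation}
with $B(\infty)=0$ and the other four limits equal to 1. On the cut
$|z|=(1+n)w$ and ${\rm Re}\,z=(1+n)(n-1-\tau)/2$. Taking the square roots of
$1/z$ and $1+1/z$ gives
\begin{equation}
\rho_B=\frac{1}{2\pi}\sqrt{\frac h\tau},\qquad \rho_A=e^{-\vartheta}\rho_B .
\label{rhoAB}
\end{equation}
From here on a dot means $d/d\vartheta$. Thus $\dot w=1-w^2$, $\dot n=nw$,
$\dot g=-g$, and
\begin{equation}
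\dot\tau=wZ,\qquad Z=2(1-w^2)+n(2-w^2),\qquad \dot h=(1-w^2)(2+2w+nw).
\end{equation}
Inserting $\rho_k=d(\tau\rho_A)/d\tau-\rho_B/M$ into Eq.~(\ref{Tdef}), we find
\begin{equation}
\Theta(\tau)\equiv\frac{\rho_T}{\rho_B}
=\frac{2}{\pi M}\frac{Y(\tau)}{\sqrt{\tau h(\tau)}},\qquad
Y=\int_{\tau_b}^\tau\frac{R(\tau')\,d\tau'}{\sqrt{h(\tau')(\tau-\tau')}},\qquad
R=\Big(\frac g2-1\Big)h+\frac{g\tau}{\dot\tau}\Big(\frac{\dot h}2-h\Big).
\label{Theta}
\end{equation}

The key property, valid for every $M>1$, is that \emph{$\Theta$ decreases
strictly from $+\infty$ until it reaches zero, and is negative thereafter}. It
rests on three inequalities.

First, $R$ is strictly decreasing. In terms of $w$ and $g$,
\begin{equation}
R=(1+w)\,\frac{-(1-w-w^2)g^3+(1-w^2)(2+3w)g^2+(1+w)(1-5w+w^2+2w^3)g-2(1-w^2)^2}
{2(1-w)^2(1+w)+(2-w^2)g}.
\label{Rrat}
\end{equation}
The denominator is $(1-w)Z$, and
$\dot R=(1+w)[(1-w)Z]^{-2}\sum_{j=0}^4c_jg^j$, where
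\begin{align}
c_4&=(1+w)(4-2w-4w^2+w^4),\nonumber\\
c_3&=(1-w^2)(10-14w-19w^2+2w^3+6w^4),\nonumber\\
c_2&=-w(1-w)(1-w^2)(30+27w-10w^2-12w^3),\\
c_1&=-2(1-w)(1-w^2)^2(7+6w-4w^2-4w^3),\nonumber\\
c_0&=-8(1-w)^2(1-w^2)^3 .\nonumber
\end{align}
The last three are negative for $0<w<1$. If $c_4<0$, then $w>3/5$, so $c_3<0$
too and the sum is negative. If $c_4\ge0$, then $\sum c_jg^{j-3}$ increases
with $g$. It is therefore at most its value at $g=1+w$, which is
\begin{equation}
-(2-w)^2\left[(1-3w+w^2)^2+1+2w^2\right]<0 .
\end{equation}
Now $R>0$ at $\tau_b$, while at $g=1$ the numerator of the fraction in
Eq.~(\ref{Rrat}) is $-w^2$. Hence $R$ has a single zero $\tau_R$, and $g>1$ for
$\tau\le\tau_R$.

Second, $h$ is increasing and concave in $\tau$, because
\begin{equation}
h'\equiv\frac{dh}{d\tau}=\frac{1+2(1+w)/(nw)}{1+\cosh^2\vartheta+2/n}
\end{equation}
has a decreasing numerator and an increasing denominator.

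Third, $h^2$ is convex for $\tau\le\tau_R$. We have
\begin{equation}
\frac{d\ln(hh')}{d\vartheta}=\left[\frac{\dot h}h-w-\frac1w\right]
+\left[\frac{2(1-w^2)+n}{2+2w+nw}-w^3\right]
+\left[w^3-\frac{\dot Z}Z\right],
\end{equation}
and each bracket is nonnegative. For the first, $R\ge0$ implies
$\dot h/h\ge2+(2/g-1)\dot\tau/\tau$. Since $g<1+w$ and
$\dot\tau/\tau\ge2(1-w^2)/w$, this is at least $2+2(1-w)^2/w\ge w+1/w$. The
second bracket has the sign of $2-(2w-g)(1+w^2)$, which is positive because
$g>1$. For the third, $\dot Z=nw^3-4w(1-w^2)$ and $Z\ge n$.

For $\tau\le\tau_R$, substitute $\tau'=\tau_b+\alpha(\tau-\tau_b)$ in
Eq.~(\ref{Theta}):
\begin{equation}
\Theta=\frac{2}{\pi M\sqrt\tau}\int_0^1R(\tau')
\left[\frac{\tau-\tau_b}{h(\tau)h(\tau')}\right]^{1/2}
\frac{d\alpha}{\sqrt{1-\alpha}} .
\end{equation}
Since $h^2$ is convex and vanishes at $\tau_b$, the ratio
$h/\sqrt{\tau-\tau_b}$ is nondecreasing. At fixed $\alpha$ the bracket is
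therefore nonincreasing in $\tau$, while $R(\tau')$ is positive and decreasing.
Thus $\Theta$ decreases strictly, starting from $+\infty$. For $\tau>\tau_R$,
split the integral $Y$ at $\tau_R$. The positive part decreases to zero as
$\tau$ grows. The negative part has magnitude
\begin{equation}
\int_0^1|R(\tau')|\left[\frac{\tau'-\tau_R}{h(\tau')}\right]^{1/2}
\frac{d\alpha}{\sqrt{\alpha(1-\alpha)}},\qquad
\tau'=\tau_R+\alpha(\tau-\tau_R),
\end{equation}
which increases because $|R|$ increases and $h$ is concave. So $Y$ decreases
through zero while $\tau h$ increases. This proves the key property.

We can now count zeros. For every $\ell\ge0$ the density
$\rho_D=(\Theta-\ell)\rho_B$ changes sign exactly once, from positive to
negative, at some $\tau_0$. By Eq.~(\ref{cauchy}),
${\rm Im}\,D(i\omega)=-\omega\Psi$ with
$\Psi=\int\rho_D\,d\tau/(\tau^2+\omega^2)$, and
\begin{equation}
\frac{d}{d\omega^2}\left[(\tau_0^2+\omega^2)\Psi\right]
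=\int\frac{(\tau^2-\tau_0^2)\rho_D}{(\tau^2+\omega^2)^2}\,d\tau<0 .
\label{Psi}
\end{equation}
As $\omega$ goes from 0 to $\infty$, the curve $D(i\omega)$ therefore runs from
$D(0)>0$ to 1 and meets the real axis at most once on the way. If it avoids the
origin, the argument principle allows either no zeros or two in
${\rm Re}\,s>0$.

Suppose instead that $D(i\omega)=0$ with $\omega>0$. Let $\langle\cdot\rangle$
denote the average with weight $\rho_B/(\tau^2+\omega^2)$, and let $C$ be the
total weight. Then $\langle\Theta\rangle=\ell$ and
$B(i\omega)=C(\bar\tau-i\omega)$, where $\bar\tau=\langle\tau\rangle$.
Differentiating Eq.~(\ref{cauchy}) and using $\Psi=0$ gives
\begin{equation}
{\rm Re}\left[D'(i\omega)B(i\omega)^*\right]
=2\omega^2C^2\langle(\Theta-\ell)G\rangle,\qquad
G=\frac{\bar\tau-\tau}{\tau^2+\omega^2}.
\end{equation}
The function $G$ decreases to zero at $\bar\tau$ and is negative beyond. Its
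mean is positive, being the covariance of two decreasing functions, so
$G=\langle G\rangle$ at a single point $\tau_G<\bar\tau$. We write
\begin{equation}
\langle(\Theta-\ell)G\rangle=
\begin{cases}
\big\langle(\Theta-\ell)\,(G-G(\tau_0))\big\rangle,&\tau_0\le\bar\tau,\\
\big\langle(\Theta-\Theta(\tau_G))\,(G-\langle G\rangle)\big\rangle,
&\tau_0>\bar\tau .
\end{cases}
\end{equation}
In each case the two factors have the same sign everywhere. In the second case
this follows from the key property, since $\Theta(\tau_G)>\ell\ge0$. The
average is therefore positive. Hence the zero is simple, and $ds/d\ell=B/D'$
has a positive real part. Every crossing adds two unstable zeros as $r$
increases. There are never more than two, so at most one crossing occurs for
$0\le r<1$.

Whether the path is unstable near $r=1$ is decided by
\begin{equation}
D'(0)=M\delta^{-5/2}\left(r\delta-\tfrac34\right),
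\label{slope}
\end{equation}
which follows from $z'(0)=2M^2/\delta$. If $\delta<3/4$ and $r$ is close to 1,
then $D(0)$ is small and $D'(0)$ is negative, so $D$ has a positive real zero.
If $\delta>3/4$ and $3/(4\delta)\le r<1$, then $\Psi=-D'(0)\le0$ at $\omega=0$.
By Eq.~(\ref{Psi}) the curve $D(i\omega)$ stays above the real axis, and the
path is stable. Since crossings only destabilize, it is stable for all smaller
$r$ too. At $\delta=3/4$, a zero with ${\rm Re}\,s\ge0$ would lie in the open
half plane after a slight increase of $r$. It would stay there after a slight
increase of $\delta$, which is impossible. This proves (ii).

To prove (i) it remains to show stability at small $r$. We bound the two parts
of $k=(A-B/M)+sA'$ at $s=i\omega$, $\omega>0$. With $E=\sqrt{(m-1)/(m+1)}$,
\begin{equation}
A-B/M=\tfrac12\left[(1-1/M)E^{-1}+(1+1/M)E\right].
\end{equation}
Here $\pi/2=\arg(m-1)+\arg(m-M)+\arg(m+1)-\arg m$. Also
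$\arg(m-M)\ge\arg(m-1)$, and $\arg m\le2\arg(m+1)$ because $|m|>1$. Together
these give $0\le\arg E\le\pi/8$. The inequality of arithmetic and geometric
means then gives ${\rm Re}(A-B/M)\ge(\sqrt\delta/M)\cos(\pi/8)$. For the other
part,
\begin{equation}
{\rm Re}(sA')=-\int\frac{2\tau\omega^2\rho_A\,d\tau}{(\tau^2+\omega^2)^2}
\ge-\sup\rho_A .
\end{equation}
Using Eq.~(\ref{rhoAB}) and $n\ge M$, and maximizing a quadratic in $1/w$,
\begin{equation}
(2\pi\rho_A)^2=\frac{1-w}{w^2}\left(w-\frac{n-1}{n+1}\right)
\le\left(\frac1w-1\right)\left(1-\frac{M-1}{M+1}\,\frac1w\right)
\le\frac1\delta .
\end{equation}
Since $T$ is an average of $k$, and $|B(i\omega)|\le B(0)$ by
Eq.~(\ref{cauchy}),
\begin{equation}
{\rm Re}\,D(i\omega)\ge\frac{\sqrt\delta}M
\left[\cos\frac\pi8-\frac M{2\pi\delta}-r\right].
\end{equation}
When the bracket is positive the curve cannot wind around the origin, and the
path is stable. The quantity $M/(2\pi\delta)$ decreases with $M$. At $M=1.09$
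it is less than $0.9223$, while $\cos(\pi/8)>0.9238$. This completes the proof
of (i).

The alternative in (iii) follows from the counting above. For its last
assertion, put $s=\delta^2\tilde s$ and $z=\delta\tilde z$, and let
$\delta\to0$. Equation~(\ref{zdef}) becomes $\tilde s=\tilde z(\tilde z-1)/2$,
and $\sqrt\delta\,k$ tends to $\tilde s\,d\tilde z^{-1/2}/d\tilde s$ uniformly
on $0\le\tilde s\le1$. This limit is negative for $\tilde s>0$. For small
$\delta$, then, $D(\delta^2)\le T(\delta^2)<0$, and $D$ has a positive zero for
every $r$.

For (iv), expand in $\sigma=M^2s/\delta^2$. The first three moments of the
weight in Eq.~(\ref{Tdef}) are $3/4$, $5/8$, and $35/64$. At $\delta=3/4$,
\begin{align}
B/B(0)&=1-\sigma+\tfrac{20}{7}\sigma^2-\tfrac{543}{49}\sigma^3+\cdots,
\nonumber\\
A/A(0)&=1-\tfrac47\sigma+\tfrac{86}{49}\sigma^2-\tfrac{2388}{343}\sigma^3
+\cdots,\\
T/T(0)&=1-\sigma+\tfrac{445}{84}\sigma^2-\tfrac{3075}{112}\sigma^3+\cdots .
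\nonumber
\end{align}
Taking the linear term from Eq.~(\ref{slope}) and keeping each coefficient to
leading order in $\Delta$, we can write Eq.~(\ref{disp}) as
\begin{equation}
r=1-\tfrac43\Delta\,\sigma+\tfrac{205}{84}\sigma^2
-\tfrac{32771}{2352}\sigma^3+\cdots .
\end{equation}
Set $\sigma=i\Omega$. The implicit function theorem, applied to the imaginary
part, gives $\Omega^2=\frac{3136}{32771}\Delta+O(\Delta^2)$. By uniqueness this
is the crossing in (i). Then $1-r_H\simeq\frac{205}{84}\Omega^2$ and
$\omega_H\simeq\frac9{28}\Omega$, which is (iv).

The mechanism can be read from Eq.~(\ref{disp}). The term $T$ comes from the
stretch across the crack and restores a tilted path. The term $B$ comes from
the stretch along the crack and pushes the path further off course. The two
cancel at $r=1$, so biaxial loading weakens the net restoring effect. Each term
also lags behind the slope of the path. For long waves the lag distances are
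$-T'(0)/T(0)=3M^2/(4\delta^3)$ and $-B'(0)/B(0)=M^2/\delta^2$. When
$M<\sqrt7/2$ the restoring term lags more, and the crack overshoots.
Bouchbinder proposed a delayed response as the cause of subsonic
oscillations~\cite{Bouchbinder}. Here the delays are computed from the field
equations.

We also considered whether the instability is peculiar to local symmetry.
Suppose instead that the crack runs perpendicular to the largest principal
stretch at its tip, so that $\partial_n{\bf u}\cdot{\bf t}=0$ there. Evaluating
Eq.~(\ref{WH}) at $p=1+s$ gives
$\partial_n{\bf u}=(-\lambda_xs\eta_0A,\Lambda)$, and the dispersion function
becomes $(M^2/\delta)T-rA$. For $r<1$ it is positive at $s=0$ and at infinity,
so zeros can enter the right half plane only at a nonzero frequency. At $r=0$
there are none if $M\ge1.09$. Its slope at $s=0$ is
$M\delta^{-5/2}[r-3M^2/(4\delta)]$, so near $r=1$ it has a positive zero if
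$M<2$. This rule therefore also gives an oscillatory onset, for all
$1.09\le M<2$. The upper critical speed depends on the rule, but the
oscillation occurs with both.

The measured speeds, $M\approx1.1$--$1.2$~\cite{Petersan}, fall in case (i).
The theory then agrees with Ref.~\cite{Deegan} that a sharp transition occurs
as $\lambda_x$ is raised, before it reaches $\lambda_y$, and that the
wavelength at onset is finite. The model contains no crystallization,
out-of-plane motion, or reflecting boundary, consistent with the experimental
exclusion of all three. We do not claim a quantitative fit. The observed onset
at $(\lambda_x,\lambda_y)=(2.36,3.4)$ has $r=0.48$, which Eq.~(\ref{bound})
allows only if $M<1.2$. A straight crack was also seen at $(2.2,3.0)$, where
$r=0.54$, and we have not explained this rise of the threshold at lower
$\lambda_y$. The model has one wave speed and one relaxation time, unlike real
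rubber. Our analysis is also linear, so it does not establish the observed
square-root growth of the amplitude.

In conclusion, we have obtained the exact dispersion relation for the path of a
supersonic crack in a continuum model of rubber. Throughout the measured range
of speeds it has a unique, simple, transversal Hopf crossing, with a wavelength
set by the viscous length $\beta v$. The theory also predicts that sufficiently
fast cracks run straight again, which could be tested in sheets that sustain
higher Mach numbers.

\end{document}
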